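\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{algorithmdef}[theorem]{Algorithm}

\newcommand{\eps}{\varepsilon}
\newcommand{\rv}{\mathsf r}
\newcommand{\cv}{\mathsf c}
\newcommand{\Bun}{\operatorname{Bun}}
\newcommand{\Near}{\operatorname{Near}}
\setlist{topsep=3pt,itemsep=2pt,parsep=1pt}

\title{The Leading Constant for Labeling $\Gamma$-Free Matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the optimal label size for $p\times q$ $\Gamma$-free matrices up to lower-order terms. It is $(\frac14+o(1))\log^2 s$ bits, where $s=\min\{p,q\}$. For every fixed $\eps>0$, labels of $(\frac14+\eps)\log^2 s+O_\eps(1)$ bits allow an entry to be decoded in constant time on the word RAM. The best previous scheme, due to Chakraborty and Jo, is optimal up to an unspecified constant factor.

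Our construction divides the information needed for a query between the row and the column. A label pays for identifying components and for locating the points at which they merge, and we show that the two costs are complementary.

The same constant $\frac14$ is optimal for chordal bipartite and strongly chordal graphs. It follows that each class has $2^{(1/4+o(1))n\log^2 n}$ labeled members on $n$ vertices, and that there are $2^{(1/2+o(1))s\log^2 s}$ $\Gamma$-free matrices of order $s$. This sharpens Spinrad's 1995 estimates.
\end{abstract}

\section{Introduction}\label{sec:intro}

A binary matrix is \emph{$\Gamma$-free} if no two rows and two columns, taken in their original order, induce $\Gamma=\left(\begin{smallmatrix}1&1\\1&0\end{smallmatrix}\right)$. Up to row and column permutations, these are the totally balanced matrices~\cite{AF}. They also describe the chordal bipartite graphs~\cite{GG,AF} and the strongly chordal graphs~\cite{Farber}.

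In an \emph{adjacency labeling scheme}~\cite{KNR}, every vertex receives a bit string, and two strings alone must reveal whether their vertices are adjacent. Counting the graphs in a class bounds the label size from below. In general this bound is not attained even up to a constant factor~\cite{HH,BDSZZ}.

Spinrad~\cite{Spinrad} proved that there are $2^{\Theta(s\log^2s)}$ $\Gamma$-free matrices of order $s$, and asked for labels of $O(\log^2n)$ bits for the two graph classes.\footnote{We write $\log$ for the binary logarithm.} Chakraborty and Jo~\cite{CJ} recently answered his question. For $p\times q$ matrices they obtained $O(\log^2N)$-bit labels with constant-time decoding, where $N=p+q$. More precisely, their bound is $O(\log^2(s+1)+\log N)$ with $s=\min\{p,q\}$. These results determine neither the leading constant of the label size nor that of the count. Chakraborty and Jo also asked for representations of the two graph classes whose size matches the information-theoretic minimum to first order.

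\paragraph{Our results.}
We find both constants, and we do so for matrices of every shape.

\begin{theorem}\label{thm:main}
Let $s=\min\{p,q\}$. For every $\eps>0$, every $p\times q$ $\Gamma$-free matrix has row and column labels of
\[
\left(\tfrac14+\eps\right)\log^2s+O_\eps(1)
\]
bits, from which any entry can be decoded in $O_\eps(1)$ time on the word RAM. Conversely, for all $p$ and $q$ with $s\ge4$, every labeling scheme for these matrices uses a label of at least $\frac14\log^2s-O(\log s\log\log s)$ bits.
\end{theorem}

The upper bound comes from a statement about symmetric matrices, in which one label serves as both a row label and a column label. This avoids losing a factor of two for strongly chordal graphs.

\begin{theorem}\label{thm:sym}
Let $M$ be a symmetric $\Gamma$-free $n\times n$ matrix with $n\le s^3$. Suppose that a set $C$ of at most $s$ indices contains the row index or the column index of every $1$-entry. For every $\eps>0$, the indices can be given labels of $(\frac14+\eps)\log^2s+O_\eps(1)$ bits such that $M(i,x)$ can be decoded from the labels of $i$ and $x$ in $O_\eps(1)$ time.
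\end{theorem}

For both graph classes, we obtain optimal labels, the logarithm of the number of graphs to first order, and constant-time representations within a factor $1+\eps$ of the minimum size. Our labels are found by the probabilistic method. We do not match the $O(pq)$ construction time of~\cite{CJ}.

\section{Overview of Techniques}\label{sec:overview}

This section is informal and ignores lower-order terms.

\subsection{Components and landmarks}

An entry $M(i,x)$ equals $1$ exactly when row $i$ and column $x$ are connected through the ones in the first $i$ rows and the first $x$ columns. As we move along a row or a column, its component only grows. We identify components by sampled vertices, called \emph{landmarks}. A query then raises two questions. Is the landmark of the column among those that the row is about to meet? If so, does the row meet it by position $x$? The first question concerns a \emph{name}, and the second a \emph{threshold}.

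Fix a component size $\sigma$. We place \emph{tokens} at the points where components are about to outgrow $\sigma$. The \emph{future} of an entry is the set of tokens that its component goes on to reach. Along a row, the future shrinks from at most about $\sigma$ tokens to some number $a$, attained when the component size approaches $\sigma$.

\subsection{Sharing names and thresholds}

The row and the column of a $1$-entry list its future in opposite orders. Suppose that each retains its $y$th token with probability $\rho/y$, using common randomness. They then have about $2\rho\ln2$ tokens in common, while each needs only $\rho\ln(\sigma/a)$ tokens altogether. Hence a bit of hash information about the name, at this component size, costs each label $\frac12\log(\sigma/a)$ bits.

A threshold at this component size can be written with $\log a$ bits. When components with $n_1$ and $n_2$ landmarks merge,
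\begin{equation}\label{eq:merge}
\frac12\log\frac{n_1+n_2}{n_1}+\frac12\log\frac{n_1+n_2}{n_2}\ge1.
\end{equation}
We use this inequality to divide the bits of the threshold between the two labels. Each label pays $\frac12\log a$ bits per doubling of its component.

One doubling therefore costs $\frac12\log(\sigma/a)+\frac12\log a=\frac12\log\sigma$ bits, whatever the value of $a$. Summing over $\sigma=2,4,\ldots,s$ gives $\frac14\log^2s$.

\paragraph{Organization.}
Section~\ref{sec:model} fixes the model. Sections~\ref{sec:landmarks} and~\ref{sec:tokens} construct the landmarks and tokens. Sections~\ref{sec:filter} and~\ref{sec:thresholds} treat names and thresholds, and Section~\ref{sec:labels} assembles the labels. The lower bound is in Section~\ref{sec:lower}. Applications, related work and open questions follow.

\section{Model and Notation}\label{sec:model}

We use the model of~\cite{CJ}. The decoder sees two labels and nothing else about the matrix. It runs on a word RAM with multiplication and words of $\Theta(\log N)$ bits. A label is a bit string stored in consecutive words. We write $[n]=\{1,\ldots,n\}$.

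We need two standard tools. A fusion tree stores $y$ keys of $b$ bits in $O(yb)$ bits and answers predecessor queries in $O(1+\log_b y)$ time~\cite{FW}. For every set of $y$ keys of $b$ bits, some multiply-shift function maps the set injectively to $O(\log y)$-bit values. This function has an $O(b)$-bit description and is evaluated in constant time~\cite{DHKP}.

Until the proof of Theorem~\ref{thm:sym} is complete, $M$, $C$, $n$ and $s$ are as in that theorem, and $\eps\le1/10$. Choose integer constants $k,S,J,R,Q$ in this order, each sufficiently large in terms of $\eps$ and the earlier ones, with $k$ a power of two. By increasing $s$, we may assume that $s$ is large in terms of all of them. The notation $O(\cdot)$ hides absolute constants, whereas $O_\eps(\cdot)$ and $o(\cdot)$ may depend on the parameters. Put
\[
\lambda=\log s,\qquad m=\Big\lceil\frac{\lambda}{J\log k}\Big\rceil,\qquad Z=k^m,\qquad \Delta=2^{\lceil\sqrt\lambda\rceil},\qquad W=s^6 .
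\]
Thus $s^{1/J}\le Z\le ks^{1/J}$ and $\Delta=s^{o(1)}$. We prove the bound $(\frac14+O(\eps))\lambda^2$, which suffices after rescaling $\eps$.

Let $V$ consist of a row vertex $\rv_v$ and a column vertex $\cv_v$ for each $v\in[n]$. A \emph{point} is a pair $(t,c)\in\{0,\ldots,n\}^2$, and points are ordered coordinatewise. The graph $G[t,c]$ on $V$ has an edge $\rv_i\cv_x$ for each $1$-entry $(i,x)\le(t,c)$. Write $K(g,u)$ for the component of the vertex $u$ in $G[g]$, and put
\[
K_i(c)=K((i,c),\rv_i),\qquad K^x(t)=K((t,x),\cv_x).
\]
A \emph{line} is a row or a column. The components \emph{on} row $i$ are $K_i(0)\subseteq\cdots\subseteq K_i(n)$, and those on column $x$ are the sets $K^x(t)$.

The \emph{mirror map} exchanges $\rv_v$ with $\cv_v$ and $(t,c)$ with $(c,t)$. It preserves all these objects because $M$ is symmetric. Unless we say otherwise, a definition or argument given for rows also applies to columns by mirroring.

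\section{Components and Landmarks}\label{sec:landmarks}

Our first lemma is a symmetric form of the reachability and forest descriptions in~\cite{Spinrad,CJ}.

\begin{lemma}\label{lem:conn}
$M(i,x)=1$ if and only if $K_i(x)=K^x(i)$. Moreover, $K_i(c)\ne K_i(c-1)$ only if $M(i,c)=1$.
\end{lemma}
\begin{proof}
If $M(i,x)=1$, the two components coincide. Conversely, take a shortest path $\rv_{i_0},\cv_{x_1},\rv_{i_1},\ldots,\cv_{x_l}$ in $G[i,x]$ with $i_0=i$ and $x_l=x$, and suppose that $l\ge2$. We have $i_1<i_0$. If $i_y<i_{y-1}$, then $x_{y+1}<x_y$, since otherwise $\Gamma$-freeness forces the chord $\rv_{i_{y-1}}\cv_{x_{y+1}}$. Likewise, $x_{y+1}<x_y$ gives $i_{y+1}<i_y$ when $y+1<l$. Hence $x=x_l<x_1\le x$, a contradiction.

All edges of $G[i,c]$ that are missing from $G[i,c-1]$ meet $\cv_c$. So if $K_i(c)\ne K_i(c-1)$, then $\cv_c\in K_i(c)$, and the first claim applies.
\end{proof}

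We sample landmarks in the manner of Thorup and Zwick~\cite{TZ}. Let $A_0=\{\rv_v,\cv_v:v\in C\}$. For $1\le j\le(J+1)m$, form $A_j$ by keeping each mirror pair of $A_{j-1}$ independently with probability $1/k$.

There is one modification. When $j=hm$, we call the sample $B_h$ and put $A_{hm}=B_h\cup E_h$. Here $E_h$ is a mirror-symmetric set of $O(\lambda^2Z^{J-h})$ vertices that depends only on the choices made so far, and $E_{J+1}=\emptyset$. We specify $E_h$ in Section~\ref{sec:tokens}.

The \emph{level} of a component is the largest $j$ for which it meets $A_j$, or $-1$ if there is none. Levels do not decrease along a line. For $h\in[J+1]$, \emph{tier} $h$ consists of the levels $(h-1)m\le j<hm$. A $1$-entry takes the level and tier of its component, which meets $A_0$. A component is \emph{$h$-light} if it avoids $A_{hm}$. In particular, every component of tier at most $h$ is $h$-light.

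Suppose that level $j\ge0$ occurs on a line. Its \emph{pivot} is a fixed element of $A_j$ in the first level-$j$ component on the line. Its \emph{bunch} $\Bun_j$ is the set of elements of $A_j$ in the last such component. If level $j$ does not occur, then $\Bun_j=\emptyset$.

\begin{lemma}\label{lem:landmarks}
Whatever rule is used for the sets $E_h$, the following hold with probability $1-o(1)$.
\begin{enumerate}[label=(\alph*)]
\item $A_{(J+1)m}=\emptyset$, and $|A_j|\le Z^{J+2-h}$ for every $j$ in tier $h$.
\item If $j$ is in tier $h\le h'$, then every component that avoids $B_{h'}$ contains $O(\lambda Z^{h'-h+1})$ elements of $A_j$.
\item On every line, $\sum_j|\Bun_j|=O(k\lambda)$.
\end{enumerate}
\end{lemma}
\begin{proof}
By induction on $h$, the expected size of $A_{hm}$ is $O_\eps(\lambda^2Z^{J-h})$. Markov's inequality gives (a).

Given $A_j$, each of its mirror pairs survives all the samplings up to $B_{h'}$ independently, with probability at least $Z^{-(h'-h+1)}$. There are $s^{O(1)}$ components in total, so a union bound gives (b).

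For (c), order $V$ so that the components on the line are prefixes. Let $X_j$ count the mirror pairs of $A_j$ that are met before the first pair kept in the next sampling. Then $|\Bun_j|\le2X_j$. Given all earlier choices, $X_j$ is dominated by a geometric variable of mean $k$. There are at most $\lambda$ levels, so $\sum_jX_j=O(k\lambda)$ except with probability $s^{-4}$. There are only $2n\le2s^3$ lines.
\end{proof}

\section{Tokens and Futures}\label{sec:tokens}

The sets $E_h$ will ensure that no vertex has too large a future. The next lemma is a weak form of the theorem of Jiang, Munagala and Wang on approximately stable committees~\cite{JMW}. We include a short proof.

\begin{lemma}\label{lem:committee}
Let $\mathcal T$ be a nonempty finite multiset of chains of subsets of $V$, and let $r\ge1$. For $E\subseteq V$, let $P_E(\tau)$ be the largest member of the chain $\tau$ that avoids $E$, or $\emptyset$ if there is none. There is a set $E$ of size $O(r\log|V|\log(2|\mathcal T|))$ such that each vertex lies in $P_E(\tau)$ for at most $2|\mathcal T|/r$ chains $\tau$.
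\end{lemma}
\begin{proof}
Let $\phi_E(u)$ be the fraction of chains with $u\in P_E(\tau)$. We enlarge $E$ in rounds, so that $\sum_u\phi_E(u)^l\le|V|/r^l$ after round $l$. This is trivial for $l=0$.

Given $E$, put $\nu(u)=\phi_E(u)^l$; if $\nu$ vanishes we are done. Form $E'$ by adding $\lceil r\ln(2|\mathcal T|)\rceil$ independent samples drawn in proportion to $\nu$. With positive probability they hit, in every chain, the smallest member whose measure exceeds $\nu(V)/r$. In that case
\[
\sum_u\phi_{E'}(u)^{l+1}\le\sum_u\nu(u)\phi_{E'}(u)=\frac1{|\mathcal T|}\sum_\tau\nu(P_{E'}(\tau))\le\frac{\nu(V)}r .
\]
After $\lceil\log|V|\rceil$ rounds, $\phi_E(u)\le2/r$ for every $u$.
\end{proof}

\paragraph{Carriers and weights.}
For $0\le e\le\lceil\log_\Delta n\rceil$, cut $[n]$ from the left into intervals of length $\Delta^e$, the last possibly shorter. These are the \emph{strips of scale $e$}. There are $O(\sqrt\lambda)$ scales.

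A \emph{row carrier} is a pair $(u,t)\in V\times[n]$. Its \emph{chain of scale $e$} is $K((\max I,c),u)$ for $c=0,\ldots,n$, where $I$ is the strip of scale $e$ containing $t$. Column carriers are the mirror images. For distinct $b,b'\in V$, let $c(b,b',t)$ be the least $c$ for which $b$ and $b'$ are connected in $G[t,c]$.

Fix a tier $h$. We define a digraph on the carriers. Suppose that distinct $b,b'\in A_{(h-1)m}$ lie in a component that avoids $B_h$ and belongs to some chain of the row carrier $(u,t)$. Put $c=c(b,b',t)$. We draw arcs from $(u,t)$ to the column carriers $(b',c-1)$ and $(b',c)$, whenever these exist. We also draw the mirrored arcs. By Lemma~\ref{lem:landmarks}(b), every out-degree is $O(\sqrt\lambda\,(\lambda Z)^2)\le Z^3/2$.

Let $\omega_0=W$ on the row carriers $(\rv_v,v)$ and the column carriers $(\cv_v,v)$ with $v\in C$, and let $\omega_0=1$ on all other carriers. Let $T$ be the operator that sums a function over in-neighbors. Define the \emph{weights}
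\[
\omega=\Big\lceil\sum_{l\ge0}(Z^{-3}T)^l\omega_0\Big\rceil .
\]
The operator $Z^{-3}T$ at least halves total weight, and rounding at most doubles each value. Hence $\omega$ is mirror-symmetric, has total $O(sW)$, and satisfies
\begin{equation}\label{eq:cascade}
\omega\ge\omega_0,\qquad T\omega\le2Z^3\omega .
\end{equation}
This propagation of weight is a version of fractional cascading~\cite{CG}.

\paragraph{Tokens.}
For each carrier and each scale, create as many \emph{tokens} as the weight of the carrier. Each token is associated with the corresponding chain. There are $O(\sqrt\lambda\,sW)\le s^8$ tokens.

For $h\le J$, apply Lemma~\ref{lem:committee} to their chains with $r=Z^{J-h}$, and let $E_h$ be the resulting set together with its mirror image. (If the out-degree bound fails, put $E_h=\emptyset$.) This completes the definition of the landmarks. We now fix an outcome satisfying Lemma~\ref{lem:landmarks}.

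For a token $\tau$ of tier $h$, let $g_\tau=(t_\tau,c_\tau)$ be the last point of its chain at which the component is $h$-light, and let $K_\tau$ be that component. Discard $\tau$ if there is no such point. Since $s\le Z^J$, each vertex belongs to $K_\tau$ for at most
\[
\Phi_h=\lambda WZ^h
\]
tokens. For $h=J+1$, this holds because $\Phi_h$ exceeds the number of tokens.

The \emph{future} of a $1$-entry $(i,x)$ of tier at most $h$ is
\[
F_h(i,x)=\{\tau:\ g_\tau\ge(i,x),\ K_\tau\supseteq K_i(x)\}.
\]
When $g_\tau\ge(i,x)$, the second condition holds as soon as $K_\tau$ contains one vertex of $K_i(x)$. Order the tokens by increasing $t_\tau$, then by decreasing $c_\tau$, breaking the remaining ties arbitrarily.

\begin{lemma}\label{lem:future}
\begin{enumerate}[label=(\alph*)]
\item $W\le|F_h(i,x)|=|F_h(x,i)|\le\Phi_h$.
\item If $u\in K_\tau$ and $K(g,u)$ is $h$-light, then $g$ does not strictly exceed $g_\tau$ in both coordinates.
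\item The futures along a row are shrinking prefixes of one ordered list. The futures along a column are shrinking suffixes of one ordered list.
\end{enumerate}
\end{lemma}
\begin{proof}
If $i\in C$, the future contains the scale-$0$ tokens of the row carrier $(\rv_i,i)$. The case $x\in C$ is its mirror image. This gives the lower bound in (a), and the rest of (a) is immediate.

If (b) failed, the member of the chain of $\tau$ at the point following $g_\tau$ would be a subset of $K(g,u)$. It would then be $h$-light, contrary to the choice of $g_\tau$.

By (b), the coordinate $c_\tau$ is nonincreasing along the ordered list of tokens with $u\in K_\tau$. For row $i$, take $u=\rv_i$ and keep the tokens with $t_\tau\ge i$. The condition $c_\tau\ge x$ selects a prefix. For column $x$, take $u=\cv_x$ and keep the tokens with $c_\tau\ge x$. The condition $t_\tau\ge i$ selects a suffix.
\end{proof}

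For an index $v$, let $a_h(v)$ be the minimum of $\Phi_h$ and the sizes $|F_h(v,x)|$ over the $1$-entries $(v,x)$ of tier less than $h$. Then $W\le a_h(v)\le\Phi_h$. In row $v$ and in column $v$, the sets $F_h$ have size at least $a_h(v)$ for entries of tier less than $h$. They have size at most $a_h(v)$ for entries of tier exactly $h$.

\section{Filtering the Names}\label{sec:filter}

By symmetry, we only need to answer queries $(i,x)$ with $i<x$. Call this a \emph{level-$j$ query} if $K_i(x)$ and $K^x(i)$ both have level $j\ge0$. In this section we build a filter that accepts all $1$-entries and leaves each line with few possible pivots on the other side.

\subsection{Reference tokens}

\begin{lemma}\label{lem:refs}
Fix $h$. To each $1$-entry of tier less than $h$ we can assign $R$ tokens of its future $F_h$, called its \emph{references}, with the following properties.
\begin{enumerate}[label=(\alph*)]
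\item For $W\le a\le a'\le\Phi_h$, the entries of one line whose futures have size in $[a,a']$ have at most $R\left(\frac12\log(a'/a)+O(\eps\lambda)\right)$ references altogether.
\item Along a line, the set of references changes $O(R\lambda)$ times.
\item In a future of size $f$, at most $2\Delta\lambda^2$ tokens are references of entries whose futures have size at least $f/\Delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give the tokens independent uniform values $U_\tau\in[0,1]$, and put
\[
\rho=\frac{(1+\eps)R}{2\ln(2/(1+\eps))},\qquad\text{so that}\qquad\rho\le R,\quad\rho\ln2=\left(\tfrac12+O(\eps)\right)R .
\]
In an ordered list of $f$ tokens, call the $y$th token \emph{eligible} if its value is at most $\rho/\max\{y,f+1-y\}$. If a future has at least $R$ eligible tokens, its references are the $R$ eligible tokens of least value. Otherwise they are its $R$ tokens of least value.

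The rule is invariant under reversal. By Lemma~\ref{lem:future}(c), we may therefore treat the futures on a fixed line as prefixes of one list, with values $U_1,U_2,\ldots$.

\emph{Few octaves are bad.}
An \emph{octave} is an interval $[2^d,2^{d+1})$, and at most $9\lambda$ octaves meet the list. Call an octave \emph{bad} if some prefix of length $f\ge W$ in it has fewer than $R$ eligible tokens at positions above $\eps2^d$.

Cover the possible lengths in the octave by $O(1/\eps)$ intervals $[f_0,(1+\eps)f_0]$, where each $f_0$ is one of these lengths. A position $y\in(\eps f_0,f_0]$ is eligible for all $f$ in such an interval if $U_y\le\rho/\max\{y,(1+\eps)f_0+1-y\}$. The expected number of these positions is
\[
\rho\int_\eps^1\frac{d\xi}{\max\{\xi,1+\eps-\xi\}}-o(1)=(1+\eps)R-o(1).
\]
By Chernoff's bound, an octave is bad with probability at most $p_R=O(1/\eps)e^{-\Omega(\eps^2R)}$.

Let $z=\lceil\log(2/\eps)\rceil$. Octaves whose indices are congruent modulo $z$ depend on disjoint sets of positions. So the probability that $\eps\lambda$ octaves are bad is at most $2^{9\lambda}p_R^{\eps\lambda/z}\le s^{-4}$, as $R$ is large.

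\emph{Three counts are concentrated.}
Let $Y_y$ indicate that $U_y\le\rho/y$. Let $Y'_y$ indicate that $U_y$ is among the $R$ least of $U_1,\ldots,U_y$. The $Y_y$ are independent. So are the $Y'_y$, since the successive relative ranks in a random permutation are independent.

Over the positions in any set of $l$ octaves, the sum of the $Y_y$ has mean at most $\rho(l\ln2+1)$, and the sum of the $Y'_y$ has mean at most $R(l\ln2+1)$. For each $d$, the number of positions $y<2^d$ with $U_y\le2\rho/2^d$ has mean at most $2\rho$. Each of these counts exceeds its bound by $\eps R\lambda$ with probability $e^{-\Omega(\eps^2R\lambda)}$. We take a union bound over all sets of octaves and all lines. With probability $1-o(1)$, no such excess occurs and every line has fewer than $\eps\lambda$ bad octaves.

\emph{Conclusion.}
For (a), let $d=\lfloor\log a\rfloor$. A token eligible for some length in $[a,a']$ either has $y<2^d$ and $U_y\le2\rho/2^d$, or has $Y_y=1$ and lies in one of at most $\log(a'/a)+2$ octaves. This accounts for $R(\frac12\log(a'/a)+O(\eps\lambda))$ tokens.

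Any other reference belongs to a prefix whose length lies in a bad octave. It is either among the $R$ least tokens preceding that octave, or it lies in the octave and has $Y'_y=1$. There are $O(\eps R\lambda)$ such tokens.

For (b), let the prefix grow. Only tokens with $Y_y=1$ are ever eligible, and each is eligible for an interval of lengths. The set of the $R$ least tokens changes only at positions with $Y'_y=1$. Both kinds of position number $O(R\lambda)$.

Finally, with probability $1-o(1)$, every future of size $f$ has at least $R$ tokens of value at most $\lambda^2/f$, and at most $2\Delta\lambda^2$ tokens of value at most $\Delta\lambda^2/f$. The first property shows that all its references have value at most $\lambda^2/f$. The second then gives (c).
\end{proof}

\subsection{The tests}

Row $v$ is responsible for the entries $(v,x)$ with $x>v$, and column $v$ for the entries $(t,v)$ with $t<v$. Fix $h$, and consider the $1$-entries of tier less than $h$ for which a line is responsible. Cut them into runs, called \emph{windows}, in which $\lfloor\log_\Delta|F_h|\rfloor$ is constant and the reference set changes fewer than $Q$ times. By Lemma~\ref{lem:refs}(b), $O(\sqrt\lambda+R\lambda/Q)$ windows suffice.

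The \emph{span} of a window is the interval from its first position to its last. A \emph{piece} consists of the entries of one level in one window. The \emph{list} of a piece is the union of its reference sets, and has at most $QR$ tokens.

Each token gets a hash value of $\beta=\lceil(\log Z)/R\rceil$ bits. A line stores its spans in a fusion tree, and stores the hash value of each of its references once. It stores each list as pointers to these values. Window number and level are both monotone along the line, so their sum identifies a piece.

\begin{lemma}\label{lem:filtersize}
For a fixed $h$, these data for row $v$ and column $v$ together occupy at most
\[
\tfrac12\log Z\cdot\log\frac{\Phi_h}{a_h(v)}+O(\eps\lambda^2/J)\quad\text{bits}.
\]
\end{lemma}
\begin{proof}
The entries handled by column $v$ mirror entries of row $v$ that precede those handled by row $v$. Hence, for some $a'$, the future sizes used by the column lie in $[a',\Phi_h]$ and those used by the row lie in $[a_h(v),a']$. Apply Lemma~\ref{lem:refs}(a) to both ranges and multiply by $\beta$. The spans take $O(\lambda^{3/2}+R\lambda^2/Q)=O(\eps\lambda^2/J)$ bits, and the pointers take $O_\eps(\lambda\log\lambda)$ bits.
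\end{proof}

Consider a level-$j$ query $(i,x)$ with $j$ in tier $h$, and let $h'>h$. \emph{Test $h'$} uses the data for $h'$. It first checks that $x$ lies in a span of row $i$ and that $i$ lies in a span of column $x$.

If so, the last $1$-entry of row $i$ at or before position $x$ lies in that window. By Lemma~\ref{lem:conn} it has level $j$. The window and the level therefore specify a piece of the row, and likewise a piece of the column. The test succeeds if each of the two lists has at least $R$ tokens whose hash values occur in the other list.

The query \emph{passes} if all tests $h'=h+1,\ldots,J+1$ succeed. A $1$-entry passes, since its references lie in both lists. The \emph{level-$j$ candidates} of row $i$ are the level-$j$ pivots of the columns $x$ for which $(i,x)$ is a passing level-$j$ query. Candidates of a column are defined in the same way.

\begin{lemma}\label{lem:candidates}
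The hash values can be chosen so that every line has at most $Z^3$ candidates at each level.
\end{lemma}
\begin{proof}
Fix a row $i$, a level $j$ in tier $h$, and $h'>h$. Columns are treated in the same way. For $b'\in A_j$, let $\Pi(b')$ be the union of the column lists used in test $h'$, over all level-$j$ queries $(i,x)$ in which column $x$ has pivot $b'$.

\emph{The sets $\Pi(b')$ are small.}
Consider the columns $x$ whose window has a given value of $\lfloor\log_\Delta|F_{h'}|\rfloor$. Let $(t_x,x)$ be the first entry of the piece used by $x$. Then $t_x\le i$, the component of this entry contains $b'$, and the list is contained in $F_{h'}(t_x,x)$. Let $x_0$ be the least of these columns, and let $x_1$ minimize $t_x$.

A token $\tau$ in any of the lists has $b'\in K_\tau$, $t_\tau\ge t_{x_1}$ and $c_\tau\ge x_0$. If $t_\tau\ge i$, then $\tau\in F_{h'}(t_{x_0},x_0)$. Otherwise Lemma~\ref{lem:future}(b), applied at the point $(i,x_1)$, gives $c_\tau\ge x_1$, and so $\tau\in F_{h'}(t_{x_1},x_1)$. By Lemma~\ref{lem:refs}(c), the union of these lists has at most $4\Delta\lambda^2$ tokens. Summing over the $O(\sqrt\lambda)$ possible values gives $|\Pi(b')|\le s^{o(1)}$.

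Moreover, $\tau\in\Pi(b')$ implies $b'\in K_\tau$. By Lemma~\ref{lem:landmarks}(b), a token lies in at most $Z^{h'-h+1}s^{o(1)}$ of the sets $\Pi(b')$.

\emph{Each test removes most pivots.}
Choose all hash values independently and uniformly. Let $\mathcal S_{h'}\subseteq A_j$ be the set of column pivots of the level-$j$ queries in row $i$ that succeed in tests $h',\ldots,J+1$. Let $\mathcal R$ be the set of the $O(R\lambda)$ references of row $i$ for $h'$. Condition on their hash values and on all hash values of higher tiers. This fixes $\mathcal S_{h'+1}$.

At most $Z^{h'-h+1}s^{o(1)}$ sets $\Pi(b')$ meet $\mathcal R$. Any other $b'\in\mathcal S_{h'+1}$ survives only if $R$ tokens of $\Pi(b')$ receive values already taken on $\mathcal R$. This event has probability at most
\[
\bigl(|\Pi(b')|\,|\mathcal R|\,2^{-\beta}\bigr)^R\le s^{o(1)}/Z .
\]
Greedily color these pivots with $Z^{h'-h+1}s^{o(1)}$ colors, so that pivots of the same color have disjoint sets $\Pi$. Within a color class the events are independent. By Chernoff's bound, at most $6\mu+\lambda^2$ of them occur, where $\mu$ is their expected number, except with probability $2^{-\lambda^2}$. Hence, with probability $1-o(1)$, for all lines, levels and $h'$,
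\[
|\mathcal S_{h'}|\le s^{o(1)}\left(|\mathcal S_{h'+1}|/Z+Z^{h'-h+1}\right).
\]
Lemma~\ref{lem:landmarks}(a) gives $|\mathcal S_{J+2}|\le Z^{J+2-h}$. As $J$ is a constant, downward induction yields $|\mathcal S_{h+1}|\le Z^2s^{o(1)}\le Z^3$.
\end{proof}

\section{Sharing the Thresholds}\label{sec:thresholds}

A \emph{level-$j$ event} of row $i$ is a position $c$ such that $K_i(c-1)$ and $K_i(c)$ both have level $j$, and the latter contains more elements of $A_j$. Its \emph{gain} is
\[
\log\frac{|K_i(c)\cap A_j|}{|K_i(c-1)\cap A_j|}.
\]
Every event is a $1$-entry, by Lemma~\ref{lem:conn}. A line has $O(k\lambda)$ events, and its level-$j$ gains sum to at most $\log|\Bun_j|$ when the level occurs.

An event $c$ of row $i$ is \emph{active} if $c>i$. An event $t$ of column $x$ is \emph{active} if $t\le x$. Under mirroring, the active events of row $v$ and column $v$ together account for each event of row $v$ exactly once.

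\subsection{Local coordinates}

Fix a tier $h$. For a strip $X$ of columns and a vertex $u\notin A_{hm}$, let $P(X,u)$ be the last $h$-light member of the sequence $K((t,\max X),u)$, $t=0,\ldots,n$. For fixed $X$, any two such sets are equal or disjoint. For $P=P(X,u)$ and $Y\subseteq X$, let $w_P(Y)$ be the total weight of the column carriers in $P\times Y$.

For each scale, column $x$ has the \emph{coordinate}
\[
\pi_x=w_P([\min X,x-1])+\tfrac12w_P(\{x\}),
\]
where $X$ is the strip of that scale containing $x$ and $P=P(X,\cv_x)$. If $\cv_x\in A_{hm}$, these coordinates are not needed.

Let $c$ be an event of row $i$ in tier $h$, and let $c^*\ge c$ be the last position at which the component on the row is $h$-light. The \emph{strip of the event} is the strip $X\ni c$ of largest scale with $\max X\le c^*$. Its \emph{coordinate} is
\[
\theta_c=w_P([\min X,c-1]),\qquad P=P(X,\rv_i).
\]
Either $X=[n]$, or the strip of the next scale above $X$ contains $c^*$. Given $c^*$, we can therefore specify $X$ with $O(\sqrt\lambda)$ bits. All tier-$h$ events of the row that lie in $X$ have the same strip.

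Now consider a level-$j$ query $(i,x)$ with $j$ in tier $h$. Let $b$ and $b'$ be the pivots of the row and the column. Suppose that $b'$ joins the component on the row at a level-$j$ event $c$, and that $b$ joins the component on the column at a level-$j$ event $t$. Since $b\in K_i(x)$ and $b'\in K^x(i)$, Lemma~\ref{lem:conn} gives
\begin{equation}\label{eq:threshold}
M(i,x)=1\iff x\ge c\iff i\ge t .
\end{equation}
Let $X$ and $I$ be the strips of $c$ and $t$. We call the query \emph{open} if both events are active, $x\in X$, $i\in I$, and at least one of $i,x$ lies in $C$. For an open query put
\[
\delta=\pi_x-\theta_c,\qquad\delta'=\pi_i-\theta_t,
\]
taking $\pi_x$ at the scale of $X$ and $\pi_i$ at the scale of $I$.

\begin{lemma}\label{lem:distance}
For an open query, $\delta$ and $\delta'$ are both positive if $M(i,x)=1$, and both negative otherwise. Moreover,
\[
|\delta|\le a_h(i),\qquad|\delta'|\le a_h(x),\qquad\max\{|\delta|,|\delta'|\}\ge W/2,
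\]
and each of $|\delta|,|\delta'|$ is at most $4Z^3$ times the other.
\end{lemma}
\begin{proof}
Let $P=P(X,\rv_i)$ and $P'=P(I,\cv_x)$. The set $P$ contains $K_i(\max X)$, and hence $b$ and $b'$. It also contains $\cv_x$, which is connected to $b'$ in $G[i,x]$. So $\pi_x$ and $\theta_c$ are measured with the same weights $w_P$. The mirrored statements hold for $P'$.

If $M(i,x)=0$, put $Y=[x,c-1]$ and $Y'=[i,t-1]$. Otherwise put $Y=[c,x]$ and $Y'=[t,i]$. The signs follow from~\eqref{eq:threshold}, and
\[
\tfrac12w_P(Y)\le|\delta|\le w_P(Y),\qquad\tfrac12w_{P'}(Y')\le|\delta'|\le w_{P'}(Y').
\]
If $x\in C$, then $w_P(Y)\ge W$. If $i\in C$, then $w_{P'}(Y')\ge W$.

Consider the tokens of the column carriers in $P\times X$ at the scale of $X$. They have $K_\tau=P$ and $g_\tau\ge(i,\max X)$, so they belong to $F_h(i,c)$. Thus $w_P(X)\le a_h(i)$, and likewise $w_{P'}(I)\le a_h(x)$.

Finally, let $t'\in Y'$. If $M(i,x)=0$, then $x<c(b,b',t')\le c$. If $M(i,x)=1$, then $c\le c(b,b',t')\le x$. The set $P'$ contains $b$ and $b'$, avoids $B_h$, and belongs to a chain of every row carrier in $P'\times Y'$. In both cases, each of these carriers therefore has an arc to a column carrier in $\{b'\}\times Y$. By~\eqref{eq:cascade}, $w_{P'}(Y')\le2Z^3w_P(Y)$. The reverse comparison is the mirror image.
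\end{proof}

\subsection{Dividing the bits}

Write $\Near(\alpha)$ for the statement $|\delta|,|\delta'|\le Z^52^\alpha$. For integers $\alpha\ge\alpha'$, a \emph{probe from $\alpha$ to $\alpha'$} for an event with coordinate $\theta$ is a residue
\[
\lfloor\tilde\theta/2^{\alpha'}\rfloor\bmod Z^62^{\alpha-\alpha'},\qquad\text{where }|\tilde\theta-\theta|\le Z2^{\alpha'}.
\]
It occupies $\alpha-\alpha'+6\log Z$ bits.

\begin{lemma}\label{lem:probe}
Suppose that $\Near(\alpha)$ holds for an open query. Given $\pi_x$, $\pi_i$ and a probe from $\alpha$ to $\alpha'$ for either $c$ or $t$, we can in constant time either determine $M(i,x)$ or conclude $\Near(\alpha')$.
\end{lemma}
\begin{proof}
Say the probe is for $c$. The integer $\lfloor\tilde\theta/2^{\alpha'}\rfloor$ is within $3Z^52^{\alpha-\alpha'}$ of $\pi_x/2^{\alpha'}$, so its residue determines it. This gives an estimate of $\delta$ with error at most $2Z2^{\alpha'}$. If the estimate exceeds this error in absolute value, we know the sign of $\delta$. Otherwise $|\delta|\le4Z2^{\alpha'}$, and Lemma~\ref{lem:distance} gives $|\delta'|\le16Z^42^{\alpha'}$.
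\end{proof}

Let $D=\lceil\lambda/S\rceil$. Since $J$ is large, $Z^5\le2^D$. Put $r_0=\lfloor(\log W)/D\rfloor-2$. In tier $h$, the \emph{slices} of the index $v$ are the integers $r$ with $r_0\le r\le(\log a_h(v))/D$. There are at most $\log(a_h(v)/W)/D+4=O(S)$ of them.

Group the active events of a line by level and strip. An \emph{$r$-cluster} is a maximal run of events in one group whose consecutive coordinates differ by at most $2^{rD}$. The coordinates in an $r$-cluster differ by $O(k\lambda)2^{rD}\le Z2^{rD}$. We may thus take $\tilde\theta$ to be any one of them, and use one probe for the whole cluster.

For each slice $r$ and each $r$-cluster, let $\gamma$ be the total gain of the $(r+2)$-cluster containing it, and put
\[
\ell=\lceil D\min\{1,\gamma/2\}\rceil .
\]
A row stores a probe from $(r+1)D$ to $(r+1)D-\ell$. A column stores a probe from $rD+\ell$ to $rD$. Each active event has, for each slice, a pointer to its probe and to $\ell$.

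\begin{lemma}\label{lem:open}
An open query can be answered from the coordinates $\pi_x,\pi_i$ and the probes of its two events in $O(S)$ time.
\end{lemma}
\begin{proof}
We process the slices common to $i$ and $x$ in decreasing order, maintaining $\Near((r+1)D)$ at the start of slice $r$. For the first slice, $2^{(r+1)D}>\min\{a_h(i),a_h(x)\}$, so this follows from Lemma~\ref{lem:distance}.

Let $\ell_1$ and $\ell_2$ be the lengths stored for $c$ and $t$ in slice $r$. If $\ell_1+\ell_2\ge D$, apply Lemma~\ref{lem:probe} to the probe of the row and then to that of the column. We either obtain the answer or conclude $\Near(rD)$.

If $\ell_1+\ell_2<D$, we answer $1$. To justify this, suppose that $M(i,x)=0$. Then $K_i(x)$ and $K^x(i)$ are disjoint. Let them contain $n_1\ge1$ and $n_2\ge1$ elements of $A_j$, respectively. Both are subsets of $K_i(c)$, so the events of the row in $(x,c]$ have total gain at least $\log((n_1+n_2)/n_1)$.

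These events are active and have level $j$ and strip $X$. Their coordinates lie between $\pi_x$ and $\theta_c$. Since $|\delta|\le Z^52^{(r+1)D}\le2^{(r+2)D}$, they all belong to the $(r+2)$-cluster of $c$. In the same way, the $(r+2)$-cluster of $t$ has gain at least $\log((n_1+n_2)/n_2)$. Now~\eqref{eq:merge} gives $\ell_1+\ell_2\ge D$, a contradiction.

The process must stop with an answer, because $\Near(r_0D)$ would give $|\delta|,|\delta'|\le W2^{-D}<W/2$.
\end{proof}

\begin{lemma}\label{lem:probesize}
The probes of row $v$ and column $v$ together occupy at most
\[
\tfrac12\log Z\sum_{h=1}^{J+1}\log\frac{a_h(v)}W+O(\eps\lambda^2)\quad\text{bits}.
\]
\end{lemma}
\begin{proof}
Let the two lines have $N_h$ active events in tier $h$, with total gain $\gamma_h$. Let $N_{h,r}$ be the number of $r$-clusters that these events form.

In slice $r$, charge one $r$-cluster of each $(r+2)$-cluster at most $D\gamma/2+1$, and charge each of the others at most $D$. The values $\ell$ in this slice then sum to at most $D\gamma_h/2+N_h+D(N_{h,r}-N_{h,r+2})$. The last term telescopes over $r$. Including the extra $6\log Z$ bits per probe, tier $h$ costs at most
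\begin{equation}\label{eq:tiercost}
\tfrac12\gamma_h\left(\log\frac{a_h(v)}W+4D\right)+2DN_h+O(S\log Z)N_h .
\end{equation}

Using the bunches of row $v$, put $\eta_h=\sum_{j\text{ in tier }h}\log(1+|\Bun_j|/k)$. A tier has $m$ levels, so $\gamma_h\le m\log k+\eta_h=\log Z+\eta_h$. There are $\Theta(\lambda/\log k)$ levels in all. Concavity and Lemma~\ref{lem:landmarks}(c) therefore give
\[
\sum_h\eta_h=O(\lambda\log\log k/\log k).
\]
Also $\sum_hN_h=O(k\lambda)$ and $\log(a_h(v)/W)=O(\lambda)$. Summing~\eqref{eq:tiercost} gives the stated main term, with error
\[
O\left(\frac{\log\log k}{\log k}+\frac kS+\frac{kS}J\right)\lambda^2=O(\eps\lambda^2).\qedhere
\]
\end{proof}

\section{Row and Column Labels}\label{sec:labels}

The label of an index $v$ contains $v$, the bit $M(v,v)$, and a bit saying whether $v\in C$. For each of row $v$ and column $v$, it also contains the following.
\begin{enumerate}[label=(\roman*)]
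\item The first position and the pivot of each level, with the positions in a fusion tree.
\item The filter data of Section~\ref{sec:filter}.
\item A dictionary for each bunch $\Bun_j$. It marks an element as \emph{initial} if the element lies in the first level-$j$ component. Otherwise it points to the event at which the element joins.
\item For each tier $h$, the last $h$-light position, the number of slices, and the coordinates $\pi_v$ at all scales. For each event, whether it is active, and its strip.
\item The probes of Section~\ref{sec:thresholds}.
\end{enumerate}

The dictionary in (iii) is only queried with candidates. By Lemma~\ref{lem:candidates}, the candidates and the bunch have at most $2Z^3$ elements together. We store a multiply-shift function that is injective on their union. We then store the hashed bunch in a fusion tree with word size $\Theta(\log Z)$. Lookups of candidates are exact and take constant time.

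The label begins with $\lceil\lambda\rceil$ in unary, which can be read in constant time~\cite{FW}. Next come the parameters and tables of offsets for all fields.

\begin{algorithmdef}[Decoder]\label{alg:decoder}
Given the labels of two indices, name them so that $i\le x$.
\begin{enumerate}
\item If $i=x$, return the stored bit. If $i,x\notin C$, return $0$.
\item Find the levels of $K_i(x)$ and $K^x(i)$. Return $0$ unless both equal some $j\ge0$.
\item Run the tests of Section~\ref{sec:filter}. Return $0$ if one fails.
\item Look up the level-$j$ pivot of each line in the level-$j$ bunch of the other. Return $0$ if either is absent. Return $1$ if either is initial. Otherwise obtain pointers to the events $c$ and $t$.
\item Return $1$ if $c$ is inactive, and $0$ if $t$ is inactive. If $x\notin X$, return $1$ exactly when $x>\max X$. If $i\notin I$, return $1$ exactly when $i>\max I$.
\item The query is open. Answer it by Lemma~\ref{lem:open}.
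\end{enumerate}
\end{algorithmdef}

\begin{proof}[Proof of Theorem~\ref{thm:sym}]
Step~1 is correct by the choice of $C$. Steps~2 and~4 are correct by Lemma~\ref{lem:conn}, since $M(i,x)=1$ exactly when the two pivots are connected in $G[i,x]$. Step~3 rejects no $1$-entry, and ensures that only candidates are looked up. Step~5 follows from~\eqref{eq:threshold}: an inactive $c$ satisfies $c\le i<x$, and an inactive $t$ satisfies $t>x>i$.

Each field read by the decoder fits in $O(1)$ words. There are $O(J)$ predecessor searches, each among $O_\eps(\lambda)$ keys. There are also $O(JQ^2R^2)$ comparisons of hash values and $O(S)$ probes. The running time is thus $O_\eps(1)$.

Item (i) and the multiply-shift functions take $O(\lambda^2/\log k)$ bits. The dictionaries take $O(k\lambda\log Z)=O(k\lambda^2/J)$ bits. Item (iv), the pointers and the offsets take $O_\eps(\lambda^{3/2})$ bits. All of these are $O(\eps\lambda^2)$. By Lemmas~\ref{lem:filtersize} and~\ref{lem:probesize}, items (ii) and (v) take $O(\eps\lambda^2)$ bits plus
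\begin{align*}
\tfrac12\log Z\sum_{h=1}^{J+1}\left(\log\frac{\Phi_h}{a_h(v)}+\log\frac{a_h(v)}W\right)
&=\tfrac12\log Z\sum_{h=1}^{J+1}(h\log Z+\log\lambda)\\
&=\frac{(J+1)(J+2)}{4J^2}\lambda^2+o(\lambda^2).
\end{align*}
The total is $(\frac14+O(\eps))\lambda^2$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Transposition preserves $\Gamma$-freeness, so assume that $q=s$. Rows whose first $1$ is in the same column have nested supports. Hence there are at most $s^2+1$ distinct rows. Keep one copy of each, and give equal rows the same label.

Call the resulting matrix $M'$. The symmetric matrix
$\left(\begin{smallmatrix}0&M'\\M'^{\top}&0\end{smallmatrix}\right)$
is $\Gamma$-free, because the three ones of a copy of $\Gamma$ would lie in a single block. For $s\ge2$, its order is at most $s^2+s+1\le s^3$. Apply Theorem~\ref{thm:sym}, with $C$ the set of indices that come from columns of $M'$. For $s=1$, use the theorem with $s=2$.
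\end{proof}

\section{Information-Theoretic Optimality}\label{sec:lower}

Let $\mathcal G_s$ be the set of $s\times s$ $\Gamma$-free matrices. Ones on diagonals at geometrically growing distances are familiar from the theory of forbidden submatrices~\cite{Furedi,Tardos}. We widen each diagonal into a band of permutation matrices.

\begin{theorem}\label{thm:count}
$\log|\mathcal G_s|\ge\frac12s\log^2s-O(s\log s\log\log s)$.
\end{theorem}
\begin{proof}
Put $d(i,x)=s+1-i-x$, and set $M(i,x)=1$ whenever $d(i,x)\le0$. Let $L=\lfloor\log s-2\log\log s\rfloor$ and $D_l=l2^{l+1}$. For $1\le l\le L$ and $0\le z\le(s-D_l)/2^l-2$, place an arbitrary permutation matrix on
\[
\text{rows }\bigl(z2^l,(z+1)2^l\bigr]\quad\text{and columns }\bigl(s-D_l-(z+2)2^l,\ s-D_l-(z+1)2^l\bigr].
\]
All other entries are zero. The blocks with a given $l$ form \emph{band $l$}. Its entries satisfy $D_l<d<D_{l+1}/2$, so the bands are disjoint. Each band has at most one $1$ in any row or column.

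Suppose that $M(h,a)=M(h,b)=M(i,a)=1$, with $h<i$ and $a<b$. If $d(h,a)\le0$, then $d(i,b)<0$. Otherwise $(h,a)$ lies in some band $l$. The ones at $(h,b)$ and $(i,a)$ have smaller values of $d$ and are not in band $l$, so both values are less than $D_l/2$. Then
\[
d(i,b)=d(h,b)+d(i,a)-d(h,a)<0 .
\]
In either case $M(i,b)=1$, so $M$ is $\Gamma$-free.

Each band covers $s-O(s/\log s)$ rows, and $\log((2^l)!)\ge2^l(l-2)$. The logarithm of the number of choices is therefore at least
\[
\sum_{l=2}^L\bigl(s-O(s/\log s)\bigr)(l-2)=\tfrac12s\log^2s-O(s\log s\log\log s).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Extend each member of $\mathcal G_s$ to a $p\times q$ matrix by adding zero rows or columns. The labels of the original $2s$ lines determine the member. If every label has at most $b$ bits, then $2s(b+1)\ge\log|\mathcal G_s|$. Now apply Theorem~\ref{thm:count}.
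\end{proof}

The same inequality, applied to our labels, bounds $|\mathcal G_s|$ from above.

\begin{corollary}\label{cor:count}
$|\mathcal G_s|=2^{(1/2+o(1))s\log^2s}$.
\end{corollary}

\section{Applications}\label{sec:applications}

\subsection{Chordal Bipartite and Strongly Chordal Graphs}

A bipartite graph is chordal bipartite exactly when its biadjacency matrix has a $\Gamma$-free ordering~\cite{GG,AF}. A graph is strongly chordal exactly when one ordering of its vertices, applied to both rows and columns, makes its closed-neighborhood matrix $\Gamma$-free~\cite{Farber}.

\begin{corollary}\label{cor:graphs}
Consider the class of chordal bipartite graphs, of strongly chordal graphs, or of strongly chordal split graphs. Let $H(n)$ be the logarithm of the number of its labeled $n$-vertex members.
\begin{enumerate}[label=(\alph*)]
\item The optimal size of adjacency labels is $(\frac14+o(1))\log^2n$, and $H(n)=(\frac14+o(1))n\log^2n$.
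\item For every $\eps>0$ and all large $n$, there are labels of $(\frac14+\eps)\log^2n$ bits, and a data structure of $(1+\eps)H(n)$ bits, that answer adjacency queries in $O_\eps(1)$ time.
\end{enumerate}
\end{corollary}
\begin{proof}
For chordal bipartite graphs, use Theorem~\ref{thm:main} and one more bit for the side of a vertex. For strongly chordal graphs, use Theorem~\ref{thm:sym} with $s=n$ and $C=[n]$, and return $0$ on equal indices.

Each matrix in $\mathcal G_{\lfloor n/2\rfloor}$ defines a distinct chordal bipartite graph. Making one side a clique gives a distinct strongly chordal split graph~\cite[Section~10.3]{CJ}. For odd $n$, add an isolated vertex. Theorem~\ref{thm:count} now gives $H(n)\ge(\frac14-o(1))n\log^2n$. Labels of at most $b$ bits imply $H(n)\le n(b+1)$, which proves (a). For the data structure in (b), store the labels in an array and rescale $\eps$.
\end{proof}

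By letting $\eps$ decrease slowly with $n$, we obtain $H(n)+o(H(n))$ bits with query time $O(f(n))$, for any prescribed function $f$ that tends to infinity.

\subsection{Totally Balanced Matrices and Digraphs}

Permuting rows and columns does not affect label size. By~\cite{AF}, Theorem~\ref{thm:main} therefore holds for totally balanced matrices. These are the incidence matrices of $\beta$-acyclic hypergraphs~\cite{Fagin}.

A digraph, with loops allowed, is strongly chordal if some vertex order makes its adjacency matrix $\Gamma$-free~\cite{HHHL}.

\begin{corollary}
The optimal label size for $n$-vertex strongly chordal digraphs is $(\frac12+o(1))\log^2n$.
\end{corollary}
\begin{proof}
Give each vertex its row label and its column label. For the lower bound, every member of $\mathcal G_n$ is the adjacency matrix of such a digraph, so Theorem~\ref{thm:count} applies.
\end{proof}

\section{Related Work}\label{sec:related}

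\paragraph{$\Gamma$-free matrices.}
The closest work is that of Chakraborty and Jo~\cite{CJ}, which builds on Spinrad's reachability construction~\cite{Spinrad}. Their labels record the solid paths of an evolving forest, with full identifiers in both rows and columns. We keep their plan of finding a common level, comparing identifiers and testing a boundary, as well as their use of fusion trees inside labels. The saving comes from sharing the identifiers and boundaries between the two labels, and from bounding both costs by the same future size.

\paragraph{Sharing information between labels.}
Freedman, Gawrychowski, Nicholson and Weimann~\cite{FGNW} obtained optimal distance labels of $(\frac14+o(1))\log^2n$ bits for trees. They also distribute the bits of one number over different labels. Dam\'asdi et al.~\cite{DFG} showed that a staircase with $y$ steps can be covered by rectangles so that each line meets about $\frac12\log y$ of them, and that this is optimal. Lemma~\ref{lem:refs} attains the same rate for intervals of tokens, without a coordinate system common to all lines.

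\paragraph{Sampling.}
Pivots and bunches are due to Thorup and Zwick~\cite{TZ}. Representing nested sets by their elements of least random value goes back to Cohen~\cite{Cohen} and Broder~\cite{Broder}. The coloring argument for dependent events in Lemma~\ref{lem:candidates} is standard; see Janson~\cite{Janson}.

\section{Conclusion and Further Directions}\label{sec:conclusion}

For $\Gamma$-free matrices of every shape, and for the associated graph classes, the optimal label size agrees with a counting bound to first order.

\paragraph{Succinct representations.}
Chakraborty and Jo asked for $H(n)+o(H(n))$ bits together with constant query time. Corollary~\ref{cor:graphs} gives this space with arbitrarily slowly growing time, and gives constant time with $(1+\eps)H(n)$ bits. It does not give both at once, because our decoder reads data from a number of tiers that grows as $\eps$ decreases.

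\paragraph{Lower-order terms and construction time.}
Our lower bound is within $O(\log s\log\log s)$ of $\frac14\log^2s$, while the error term in our upper bound is only shown to be $o(\log^2s)$. The second-order term remains open. So does the question of constructing labels with the optimal constant in $O(pq)$ time.

\end{document}
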